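\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\As}{\mathcal{A}}
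\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\ga}{\mathfrak{g}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\BdR}{\mathrm{B}_{\mathrm{dR}}^+}

\title[The Hodge--Tate decomposition via a path in the disc]{The Hodge--Tate decomposition with rigid analytic coefficients via a path in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gerth's Hodge--Tate decomposition for the $v$-cohomology of a proper smooth rigid space with coefficients in an admissible locally $p$-divisible group, including its naturality. We split the logarithm on cohomology by transporting classes along an \'etale path from $0$ to $1$ in the closed unit disc. Every exponential of the base field comes from such a path, and the splitting depends only on that exponential. The proof uses no moduli spaces of cohomology classes.
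\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hodge--Tate decomposition}
Fix a complete algebraically closed extension $K$ of $\Q_p$ and a proper smooth rigid space $X$ over $K$. The decomposition predicted by Tate \cite{Tat67} expresses $H^n_{\et}(X,\Q_p)\otimes K=H^n_v(X,\G_a)$ as a sum of Hodge cohomology groups. It is due to Faltings \cite{Fal88} for algebraic varieties, and to Scholze and Bhatt--Morrow--Scholze \cite{Sch13b,BMS18} in general. Gerth showed that $\G_a$ can be replaced by a large class of commutative groups. This article gives a new proof of his theorem.

\begin{thm}[Gerth \cite{Ger24}; Theorem \ref{thm:main} below]\label{thm:intro}
Let $\Gs\to X$ be an admissible locally $p$-divisible group. A flat lift $\X$ of $X$ to $\BdR/\xi^2$ and an exponential for $K$ determine an isomorphism
\[
H^n_v(X,\Gs)\cong H^n_{\et}(X,\Gs)\oplus\bigoplus_{i=0}^{n-1}H^i\bigl(X,\Omega_X^{n-i}\otimes_{\Os_X}\Lie\Gs\bigr)(i-n)
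\]
that is natural in $\X$ and $\Gs$.
\end{thm}

The definitions are recalled in \S\ref{ss:groups}. For $\Gs=G\times X$, with $G$ a locally $p$-divisible rigid group such as $\G_m$ or an abeloid variety, this is \cite[Thm.~1.1]{Ger24}. We prove the version for families, over any $\Spa(K,K^+)$. The isomorphism splits the Leray spectral sequence of $X_v\to X_{\et}$, which in particular degenerates. The degeneration for $\G_m$ was a question of Heuer \cite[\S2.4]{Heu21}, and the decomposition in degree one for constant groups is due to Heuer--Werner--Zhang \cite{HWZ23}.

\subsection{The exponential along a path}
As in these works, we compare $\Gs$ with its Lie algebra $\ga$ through the maps $\Gs\supseteq\Gh\xrightarrow{\log}\ga$, where $\Gh$ is the subgroup of topological $p$-torsion. The main point is then the following statement.

\begin{proposition}[Propositions \ref{prop:transport} and \ref{prop:paths}]
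An exponential for $K$ determines an additive section of $\log\colon H^n_v(X,\Gh)\to H^n_v(X,\ga)$, natural in $X$ and $\Gs$.
\end{proposition}

In a Lie group, $\exp(c)$ is the endpoint of the curve that starts at the identity and has logarithm $tc$ at time $t$. We apply this recipe to a cohomology class $c\in H^n_v(X,\ga)$. The unit interval is replaced by the universal pro-finite-\'etale cover $I$ of the closed unit disc, with coordinate $T$. The kernel of $\log$ has the same cohomology on $X\times I$ as on $X$. Hence $Tc$ has a \emph{unique} lift to $H^n_v(X\times I,\Gh)$ that vanishes at the base point. We evaluate this lift at a point of $I$ over $T=1$. Uniqueness makes the result additive and natural.

This already gives the degeneration, and a natural decomposition for each choice of endpoint. A computation with power series then shows that the decomposition depends only on the exponential of $K$ defined by the endpoint.

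\subsection{Earlier work}
Gerth's proof makes the groups $H^n(X,\Gs)$ into sheaves on perfectoid spaces and proves that a spectral sequence of such sheaves degenerates. He deduces that they satisfy $v$-descent, and that for $\Gh$ they are represented by rigid groups. He then applies the exponential of \cite[Thm.~6.12]{HWZ23} to these groups and inducts on the Hodge--Tate filtration. The representability is developed further in \cite{Ger26}. None of these steps is needed here. In their place we use Scholze's theorem that affinoids are $K(\pi,1)$ spaces, and we need it only for curves.

We share three inputs with \cite{Ger24}: the decomposition for $\G_a$, proper base change \cite{BH22}, and Heuer's descent criterion \cite{Heu26}. Lemma \ref{lem:open} is due to Heuer for constant groups and to Gerth for families. We include a condensed form of their approximation argument, so that no result of \cite{Ger24} is assumed.

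Our use of the disc refines an argument of \cite{HX24,Ger24}, where a boundary map vanishes because its source is connected and its target discrete. Transport along \'etale paths in $p$-adic Hodge theory goes back to Deninger--Werner \cite{DW05}, and the choice of an exponential to Faltings \cite{Fal05}. Lemma \ref{lem:kummer} is an elementary counterpart of Fargues' classification of the extensions of $\G_a$ by $\mu_{p^\infty}$ \cite{Far19}.

In \S\ref{ss:geometric} we show that the degeneration of Gerth's spectral sequence of sheaves follows in a few lines. We do not reprove his further results on these sheaves, or his applications.

\subsection*{Notations and conventions}
\begin{itemize}
\item $K^+\subseteq K$ is an open and bounded valuation subring, and $\ma$ is the maximal ideal of $\Os_K$. Unless stated otherwise, rigid spaces and products are taken over $\Spa(K,K^+)$. All group objects are commutative.
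\item We identify adic spaces with their diamonds, and write $\nu\colon Y_v\to Y_{\et}$ for the morphism of sites. We put $\wO^j_X=\Omega^j_X(-j)$.
\item $\B$ is the closed unit disc with coordinate $T$, and $D=\{a\in K: |a|<|p|^{1/(p-1)}\}$ is the disc of convergence of $\exp$.
\item We use two standard facts about an abelian \'etale sheaf $\Fs$ on a locally spatial diamond. First, $R\nu_*\nu^*\Fs=\Fs$ \cite[Props.~14.7, 14.8]{Sch22}, so we write $H^n(Y,\Fs)$ for either topology. Second, for a cofiltered limit $Y=\varprojlim Y_i$ of spatial diamonds over the base of $\Fs$, we have \cite[Prop.~14.9]{Sch22}
\begin{equation}\label{eq:limit}
H^n(Y,\Fs)=\varinjlim H^n(Y_i,\Fs).
\end{equation}
\end{itemize}

\section{Preliminaries}

\subsection{Zariski-constructible sheaves}
An \'etale sheaf on a rigid space is \emph{Zariski-constructible} if it is locally constant and finite on each stratum of a locally finite stratification by Zariski locally closed subsets. It is \emph{ind-Zariski-constructible} if it is a filtered colimit of such sheaves. We need one case of finiteness and proper base change.

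\begin{thm}[{\cite[Thms.~3.10, 3.15]{BH22}}]\label{thm:pbc}
Assume $K^+=\Os_K$. Let $\Fs$ be a Zariski-constructible abelian sheaf on a proper rigid space $X$, let $B$ be a rigid space, and let $q\colon X\times B\to B$ be the projection. Then $H^j(X,\Fs)$ is finite, and $R^jq_*(\Fs|_{X\times B})$ is the constant sheaf with this value.
\end{thm}

\begin{remark}\label{rem:rank}
For general $K^+$, let $\jmath\colon Y^\circ\to Y$ be the base change of $\Spa(K,\Os_K)\to\Spa(K,K^+)$ to a rigid space $Y$. A Zariski-constructible sheaf $\Fs$ on $Y$ satisfies $\Fs=R\jmath_*\jmath^*\Fs$, and so has the same cohomology on $Y$ and $Y^\circ$. Indeed, a geometric point $Z=\Spa(C,C^+)$ of $Y$ maps into a single stratum, so $\Fs|_Z$ is constant. The stalk of $R\jmath_*\jmath^*\Fs$ at $Z$ is $R\Gamma(Z^\circ,\Fs)$ by \cite[Prop.~2.6.1]{Hub96}, and $Z^\circ=\Spa(C,C^+\Os_K)$ is again strictly local.
\end{remark}

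\subsection{Locally $p$-divisible groups}\label{ss:groups}
Let $X$ be a rigid space over any non-archimedean extension of $\Q_p$, and let $\Gs\to X$ be a smooth group. We write $\ga$ for the vector bundle $\Lie\Gs$, also viewed as a $v$-sheaf. By \cite[Prop.~3.2.4]{HX24}, the subsheaf $\Gh=\underline{\Hom}(\underline{\Z_p},\Gs)$ of $\Gs$ is an open subgroup. It carries a functorial homomorphism $\log\colon\Gh\to\ga$ with kernel $\Gs[p^\infty]$.

\begin{definition}[{\cite{HWZ23,Ger24}}]
The group $\Gs$ is \emph{locally $p$-divisible} if $\log$ is \'etale and surjective. It is \emph{admissible} if moreover $\Gs[p^\infty]$ is the pullback to $X_v$ of an ind-Zariski-constructible sheaf.
\end{definition}

For such a group we put $\Fs=\Gs[p^\infty]$, so that there is an exact sequence on $X_v$
\begin{equation}\label{eq:log}
0\longrightarrow\Fs\longrightarrow\Gh\xrightarrow{\ \log\ }\ga\longrightarrow0 .
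\end{equation}
If $G$ is a locally $p$-divisible rigid group over $(K,\Os_K)$, then $G[p^\infty]$ is a constant torsion group, so $G\times X$ is admissible.

\begin{definition}
An \emph{exponential} for $K$ is a homomorphism $\Exp\colon K\to1+\ma$ that is a section of $\log$ and agrees with $\exp$ on $D$. It is automatically continuous.
\end{definition}

\subsection{The universal cover of the disc}
Let $I=\varprojlim B$ be the limit of the pointed connected finite \'etale Galois covers of $(\B,0)$. This is a spatial diamond with a base point $0$. It is a torsor over $\B$ under the profinite group $\Pi=\Aut(I/\B)$.

\begin{definition}
A \emph{path} is a point $\gamma\in I(K,K^+)$ with $T(\gamma)=1$.
\end{definition}

Paths exist, and $\Pi$ permutes them simply transitively. The next lemma is the only place where properness and Zariski-constructibility are used.

\begin{lemma}\label{lem:interval}
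Let $X$ be proper and let $\Fs$ be an ind-Zariski-constructible $p$-power torsion sheaf on $X$. Then $\pr^*\colon H^n(X,\Fs)\to H^n(X\times I,\Fs)$ is bijective for all $n$.
\end{lemma}

\begin{proof}
Both spaces are qcqs, so their cohomology commutes with filtered colimits. We may thus assume that $\Fs$ is Zariski-constructible and $p$-primary. By \eqref{eq:limit}, the target is $\varinjlim_BH^n(X\times B,\Fs)$. Finite \'etale covers of $\B$ depend only on the ring $K\langle T\rangle$, so by Remark \ref{rem:rank} we may assume $K^+=\Os_K$. Theorem \ref{thm:pbc} gives Leray spectral sequences
\[
H^i(B,A^j)\Longrightarrow H^{i+j}(X\times B,\Fs),\qquad A^j=H^j(X,\Fs),
\]
in which the $A^j$ are finite $p$-groups. Since $B$ is a connected affinoid, $H^i(B,A^j)=H^i(\pi_1(B),A^j)$ by \cite[Thm.~4.9]{Sch13a}. The groups $\pi_1(B)$ run through the open normal subgroups of $\Pi$. The colimit over $B$ is therefore $A^j$ for $i=0$, and zero for $i>0$.
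\end{proof}

\section{Hodge--Tate spectral sequences}
Until \S\ref{ss:geometric}, $X$ is a proper smooth rigid space and $\Gs\to X$ is an admissible locally $p$-divisible group.

\subsection{The spectral sequence}
The \emph{Hodge--Tate spectral sequence} of an abelian $v$-sheaf $\As$ on $X$ is the Leray spectral sequence
\[
E_2^{ij}(\As)=H^i_{\et}(X,R^j\nu_*\As)\Longrightarrow H^{i+j}_v(X,\As).
\]
It comes from the canonical filtration of $R\nu_*\As$. It therefore degenerates at $E_2$ if and only if the maps
\begin{equation}\label{eq:edge}
H^n_v(X,\As)\longrightarrow H^n_{\et}(X,\tau_{\ge j}R\nu_*\As)
\end{equation}
are surjective for all $n$ and all $j\ge1$. The kernel of \eqref{eq:edge} is the step $\Fil^{n-j+1}$ of the filtration on the abutment. We take the additive case as known.

\begin{thm}[{\cite[Prop.~3.23]{Sch13b}, \cite[Prop.~7.2.5]{Guo23}}]\label{thm:additive}
We have $R^j\nu_*\Os=\wO^j_X$ for all $j\ge0$. A flat lift $\X$ of $X$ to $\BdR/\xi^2$ induces an isomorphism $R\nu_*\Os\cong\bigoplus_j\wO^j_X[-j]$ in $D(X_{\et},\Os_X)$ that is the identity on cohomology sheaves and is natural in $\X$.
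\end{thm}

The references work with the pro-\'etale site and $K^+=\Os_K$. The former makes no difference, because $\Os$ is $v$-acyclic on affinoid perfectoids \cite[Prop.~8.8]{Sch22}. For general $K^+$, apply $R\jmath_*$ with $\jmath$ as in Remark \ref{rem:rank}: an affinoid $Y$ and the affinoid $Y^\circ$ have the same ring of functions, so $R\jmath_*$ recovers $\Os$ on $X_v$ and $\wO^j_X$ on $X_{\et}$. Recall also that a lift of $X$ always exists \cite{BMS18,Guo23}.

By the projection formula, $\X$ induces an isomorphism, natural in $\X$ and $\ga$,
\begin{equation}\label{eq:additive}
R\nu_*\ga\cong\bigoplus_{j\ge0}\wO^j_X\otimes\ga\,[-j].
\end{equation}
The diamond functor is fully faithful on smooth rigid spaces \cite[Prop.~10.2.3]{SW20}, so $\nu_*\Gs=\Gs$ and $E_2^{i0}(\Gs)=H^i_{\et}(X,\Gs)$. The other rows are $E_2^{ij}(\Gs)=H^i(X,\wO^j_X\otimes\ga)$, by the following result.

\begin{proposition}\label{prop:rows}
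The maps $\Gs\leftarrow\Gh\to\ga$ induce isomorphisms
\[
\tau_{\ge1}R\nu_*\Gs\xleftarrow{\ \sim\ }\tau_{\ge1}R\nu_*\Gh\xrightarrow{\ \sim\ }\tau_{\ge1}R\nu_*\ga .
\]
\end{proposition}

\begin{proof}
The right-hand map is an isomorphism by \eqref{eq:log}, since $R^j\nu_*\Fs=0$ for $j\ge1$. The left-hand map is an isomorphism by Lemma \ref{lem:open} below.
\end{proof}

\subsection{Approximation}
Let $W$ be a sousperfectoid space over $\Q_p$, for example $X$. Consider a cofiltered system $(Y_i)$ of sousperfectoid affinoids over $W$, with compatible maps from an affinoid perfectoid $Y$. One writes $Y\approx\varprojlim Y_i$ if $|Y|=\varprojlim|Y_i|$ and $\varinjlim\Os(Y_i)$ has dense image in $\Os(Y)$. The qcqs \'etale site of $Y$ is then the $2$-colimit of those of the $Y_i$ \cite[\S2.2]{Heu26}.

\begin{proposition}[{\cite[Prop.~2.14]{Heu26}}]\label{prop:heuer}
Let $Q$ be an abelian sheaf on the big \'etale site of sousperfectoid spaces over $W$. Assume that $Q(Y)=\varinjlim Q(Y_i)$ whenever $Y\approx\varprojlim Y_i$. Then $Q$ is a $v$-sheaf, and $R^j\nu_*Q=0$ on $W_{\et}$ for $j\ge1$.
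\end{proposition}

\begin{lemma}\label{lem:open}
Let $\Hs$ be an open subgroup of a smooth $W$-group $\Gs$. Then $R^j\nu_*\Hs\to R^j\nu_*\Gs$ is an isomorphism for $j\ge1$.
\end{lemma}

\begin{proof}
Let $Q=\Gs/\Hs$ be the quotient on the big \'etale site. It suffices to verify the hypothesis of Proposition \ref{prop:heuer}. Then $Q$ is also the quotient on $W_v$, the map $\nu_*\Gs\to\nu_*Q$ is surjective, and the long exact sequence gives the result.

Let $Y\approx\varprojlim Y_i$. A qcqs \'etale space $V$ over $Y$ descends to spaces $V_i$ over $Y_i$ for large $i$. The rule $V\mapsto\varinjlim Q(V_i)$ is a sheaf $Q'$, because covers are finite. We show that $Q'\to Q|_{Y_{\et}}$ is bijective on stalks.

Fix a geometric point $Z=\Spa(C,C^+)\to Y$, where $C$ is a completed algebraic closure of the residue field of a point of $Y$. From now on, let $V$ run through the affinoid \'etale neighbourhoods of $Z$ in all the $Y_i$. The stalk of $Q'$ is the source of the map
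\begin{equation}\label{eq:stalk}
\varinjlim_V\Gs(V)/\Hs(V)\longrightarrow\Gs(Z)/\Hs(Z).
\end{equation}
It is enough to prove that \eqref{eq:stalk} is bijective, since the same statement for the constant system $Y_i=Y$ computes the stalk of $Q|_{Y_{\et}}$.

If $g\in\Gs(V)$ maps $Z$ into $\Hs$, then $g^{-1}(\Hs)$ is an open neighbourhood of the image of $Z$. This gives injectivity.

For surjectivity, note that the image of $\varinjlim\Os(V)$ in $C$ is an algebraically closed field, because inverses and simple roots of polynomials exist on smaller \'etale neighbourhoods. Its closure contains the image of $\Os(Y)$, so this field is dense in $C$.

Now let $g\in\Gs(Z)$. Choose an open $U\subseteq\Gs$ containing $g(Z)$ and an \'etale map $\phi\colon U\to\B^d_W$ over $W$. Put $N=U_Z\cap(g+\Hs_Z)$. Then $\phi(N)$ is open in $\B^d_Z$ and contains the section $a=\phi(g)\in(C^+)^d$. It also contains every section $a'$ close to $a$. Indeed, $a$ factors through a rational subset $\{|f_1|,\dots,|f_r|\le|f_0|\ne0\}$ of $\phi(N)$, and the conditions $f_0(a')\ne0$ and $f_k(a')/f_0(a')\in C^+$ are open in $a'$.

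By density we may take $a'$ to come from a map $V\to\B^d_W$. As $Z$ is strictly local and $N\to\phi(N)$ is \'etale and surjective, $a'$ lifts to a section $g'\in N(Z)$. Thus $g'\equiv g$ modulo $\Hs(Z)$. Moreover, $g'$ makes $U\times_{\B^d_W}V$ an \'etale neighbourhood of $Z$, and the projection from this space to $U\subseteq\Gs$ extends $g'$. So the class of $g$ is in the image of \eqref{eq:stalk}.
\end{proof}

\subsection{Degeneration}
A point of $I(K,K^+)$ defines a section of $\pr\colon X\times I\to X$, which we denote by the same symbol. For a $v$-sheaf $\As$ on $X$, put
\[
H^n_0(\As)=\ker\bigl(0^*\colon H^n_v(X\times I,\As)\to H^n_v(X,\As)\bigr).
\]

\begin{proposition}\label{prop:transport}
For each $c\in H^n_v(X,\ga)$ there is a unique class $\tilde c\in H^n_0(\Gh)$ with $\log\tilde c=T\cdot\pr^*c$. For each path $\gamma$, the map
\[
e_\gamma\colon H^n_v(X,\ga)\longrightarrow H^n_v(X,\Gh),\qquad c\longmapsto\gamma^*\tilde c,
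\]
is an additive section of $\log$, natural in $X$ and $\Gs$.
\end{proposition}

\begin{proof}
Since $0^*\pr^*$ is the identity, $H^\bullet_0$ is a direct summand of the $\delta$-functor $H^\bullet_v(X\times I,-)$. By Lemma \ref{lem:interval}, $H^\bullet_0(\Fs)=0$. The long exact sequence of \eqref{eq:log} therefore gives an isomorphism
\begin{equation}\label{eq:key}
\log\colon H^n_0(\Gh)\xrightarrow{\ \sim\ }H^n_0(\ga).
\end{equation}
The class $T\cdot\pr^*c$ lies in $H^n_0(\ga)$ because $T(0)=0$. This proves the first assertion. Next, $\log e_\gamma(c)=T(\gamma)\,c=c$. Finally, $e_\gamma$ is the composite of $T\cdot\pr^*$, the inverse of \eqref{eq:key}, and $\gamma^*$. Each of these is additive and natural.
\end{proof}

\begin{cor}\label{cor:degeneration}
The Hodge--Tate spectral sequence of $\Gs$ degenerates at $E_2$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:rows}, the maps \eqref{eq:edge} for $\ga$, $\Gh$ and $\Gs$ have the same target. The map for $\ga$ is surjective by \eqref{eq:additive}. So is the map for $\Gh$, by Proposition \ref{prop:transport}. The latter factors through the map for $\Gs$.
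\end{proof}

\subsection{Paths and exponentials}
Apply Proposition \ref{prop:transport} to $X=\Spa(K,K^+)$, $\Gs=\G_m$ and $n=0$. For each $a\in K$ we obtain a unique $u_a\in\widehat{\G}_m(I)$ with $\log u_a=aT$ and $u_a(0)=1$. For $a\in D$ it is $\exp(aT)$. Hence $\Exp_\gamma(a)=u_a(\gamma)$ defines an exponential for $K$.

\begin{proposition}\label{prop:paths}
\leavevmode
\begin{enumerate}
\item Every exponential for $K$ is of the form $\Exp_\gamma$.
\item If $\Exp_\gamma=\Exp_{\gamma'}$, then $e_\gamma=e_{\gamma'}$ for all $X$, $\Gs$ and $n$.
\end{enumerate}
\end{proposition}

We first describe the monodromy of $\tilde c$. Put $A=H^n(X,\Fs)$. Since $\log$ is surjective in degree $n-1$, the group $A$ injects into $H^n_v(X,\Gh)$. By Lemma \ref{lem:interval}, $\pr^*$ then identifies $A$ with the kernel of $\log$ on $H^n_v(X\times I,\Gh)$. The group $\Pi$ acts trivially on $A$ and fixes $\log\tilde c$. We get a homomorphism
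\[
\chi_c\colon\Pi\to A,\qquad\chi_c(\sigma)=\sigma^*\tilde c-\tilde c,
\]
which is additive in $c$ and satisfies
\begin{equation}\label{eq:change}
e_{\sigma\gamma}(c)=e_\gamma(c)+\chi_c(\sigma).
\end{equation}
It has open kernel. Indeed, the obstruction in $H^{n+1}(X\times\B,\Fs)$ to lifting $Tc$ dies on $X\times I$, hence on some $X\times B$ by \eqref{eq:limit}. A lift over $X\times B$ differs from $\tilde c$ by an element of $A$, so $\Aut(I/B)$ fixes $\tilde c$.

The endomorphism $T\mapsto pT$ of $\B$ lifts uniquely to a map $m\colon I\to I$ fixing $0$. It induces an endomorphism $m_*$ of $\Pi$, with $m\circ\sigma=m_*(\sigma)\circ m$. By \eqref{eq:key} we have $m^*\tilde c=p\tilde c$. Applying $\sigma^*$ to this equation gives
\begin{equation}\label{eq:scaling}
\chi_c\circ m_*=p\,\chi_c .
\end{equation}
In the case of $u_a$, we write $\kappa_a\colon\Pi\to\mu_{p^\infty}$ for the monodromy, so $\kappa_a(\sigma)=\sigma^*u_a/u_a$.

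\begin{lemma}\label{lem:kummer}
Let $\psi\colon\Pi\to\mu_{p^\infty}$ be a character with open kernel such that $\psi\circ m_*=\psi^p$. Then $\psi^{p^2}=\kappa_a$ for some $a\in K$.
\end{lemma}

\begin{proof}
Let $p^r$ be the order of $\psi$. The ring $K\langle T\rangle$ has trivial Picard group. By Kummer theory, $\psi(\sigma)=\sigma^*w/w$ for a unit $w$ on a finite cover of $\B$, with $w^{p^r}\in K\langle T\rangle^\times$. We normalize $w(0)=1$. A unit of $K\langle T\rangle$ with constant term $1$ has all its other coefficients in $\ma$. Thus $w\in\widehat{\G}_m(I)$, and
\[
f=\log w=p^{-r}\log(w^{p^r})=\sum_{j\ge1}b_jT^j\in K\langle T\rangle .
\]
By hypothesis, $y=m^*w/w^p$ is $\Pi$-invariant. So it is a unit of $K\langle T\rangle$ with constant term $1$, and $y'/y$ has coefficients in $\Os_K$. Since $y'/y$ is the derivative of $f(pT)-pf(T)$, we obtain $j(p^j-p)b_j\in\Os_K$ for all $j$. For $j\ge2$, the bound $v_p(j)\le j-1$ gives
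\[
p^{2j}b_j\in p^{\,2j-1-v_p(j)}\Os_K\subseteq p^2\Os_K .
\]
Therefore $f(p^2T)=aT+h$, with $a=p^2b_1$ and $h\in p^2T\Os_K\langle T\rangle$. The series $\exp(h)$ converges in $K\langle T\rangle$. The sections $m^*m^*w$ and $u_a\exp(h)$ have the same logarithm, and both take the value $1$ at $0$. They are equal by \eqref{eq:key}. The group $\Pi$ acts on the first through $\psi^{p^2}$, and on the second through $\kappa_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
By \eqref{eq:change} we have $\Exp_{\sigma\gamma}(a)=\kappa_a(\sigma)\Exp_\gamma(a)$.

(1) If $a\in D$, then $\kappa_a=1$. Conversely, if $\kappa_a=1$, then $u_a$ lies in $K\langle T\rangle$. It satisfies $u_a'=au_a$ and $u_a(0)=1$, so it equals $\sum_ka^kT^k/k!$, which forces $a\in D$. Thus $a\mapsto\kappa_a$ embeds the discrete $p$-primary group $K/D$ in the character group of $\Pi$. By Pontryagin duality, $\Pi\to\Hom(K/D,\mu_{p^\infty})$ is surjective. Any two exponentials differ by an element of this last group, which proves (1).

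(2) Write $\gamma'=\sigma\gamma$, so that $\kappa_a(\sigma)=1$ for all $a$. Let $c\in H^n_v(X,\ga)$, and let $\varphi\colon A\to\mu_{p^\infty}$ be any homomorphism. By \eqref{eq:scaling}, Lemma \ref{lem:kummer} applies to $\psi=\varphi\circ\chi_{c/p^2}$. It shows that $\varphi\circ\chi_c=\kappa_a$ for some $a$, so $\varphi(\chi_c(\sigma))=1$. Since $A$ is $p$-primary torsion, the maps $\varphi$ separate its elements. Hence $\chi_c(\sigma)=0$, and \eqref{eq:change} gives $e_{\gamma'}(c)=e_\gamma(c)$.
\end{proof}

\subsection{The Hodge--Tate decomposition}

\begin{thm}\label{thm:main}
Let $X$ be a proper smooth rigid space over $(K,K^+)$ and let $\Gs\to X$ be an admissible locally $p$-divisible group. An exponential $\Exp$ for $K$ and a flat lift $\X$ of $X$ to $\BdR/\xi^2$ determine a decomposition
\[
H^n_v(X,\Gs)=H^n_{\et}(X,\Gs)\oplus\bigoplus_{j=1}^{n}H^{n-j}(X,\wO^j_X\otimes\ga)
\]
that splits the Hodge--Tate spectral sequence and is natural in $\X$ and $\Gs$.
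\end{thm}

\begin{proof}
Choose a path with $\Exp_\gamma=\Exp$. By Proposition \ref{prop:paths}, this is possible, and $e=e_\gamma$ does not depend on the choice. Proposition \ref{prop:rows} and \eqref{eq:additive} identify $H^n_{\et}(X,\tau_{\ge1}R\nu_*\As)$, for each $\As\in\{\ga,\Gh,\Gs\}$, with
\[
M^n=\bigoplus_{j=1}^{n}H^{n-j}(X,\wO^j_X\otimes\ga).
\]
Let $q_{\As}\colon H^n_v(X,\As)\to M^n$ be the map \eqref{eq:edge} for $j=1$. The splitting \eqref{eq:additive} provides a section $s_{\X}$ of $q_{\ga}$. Define $s$ as the composite
\[
M^n\xrightarrow{\ s_{\X}\ }H^n_v(X,\ga)\xrightarrow{\ e\ }H^n_v(X,\Gh)\xrightarrow{\ \iota\ }H^n_v(X,\Gs),
\]
where $\iota$ is induced by the inclusion. We have $q_{\Gs}\circ\iota=q_{\Gh}=q_{\ga}\circ\log$, and so $q_{\Gs}\circ s=q_{\ga}\circ s_{\X}$ is the identity. This holds for all $n$. The long exact sequence of the triangle $\Gs\to R\nu_*\Gs\to\tau_{\ge1}R\nu_*\Gs$ therefore breaks into short exact sequences
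\[
0\longrightarrow H^n_{\et}(X,\Gs)\longrightarrow H^n_v(X,\Gs)\xrightarrow{\ q_{\Gs}\ }M^n\longrightarrow0,
\]
which are split by $s$.

For $j\ge1$, the map \eqref{eq:edge} is $q_{\Gs}$ followed by the projection to the summands of index at least $j$. Its kernel $\Fil^{n-j+1}$ is thus the sum of $H^n_{\et}(X,\Gs)$ and the summands of index less than $j$. So the decomposition splits the spectral sequence.

Finally, let $\X'\to\X$ be a morphism of lifts with reduction $f\colon X'\to X$, and let $f^*\Gs\to\Gs'$ be a homomorphism. Pullback commutes with $s_{\X}$ by Theorem \ref{thm:additive}, with $e$ by Proposition \ref{prop:transport}, and with $\iota$. It therefore respects the decomposition.
\end{proof}

\begin{remark}
For a constant group $G$ and $K^+=\Os_K$, there is an even quicker substitute for $e$, if one accepts the natural continuous section $\Exp_G\colon\Lie G\to\widehat G(K)$ of \cite[Thm.~6.12]{HWZ23}. A point $g\in\widehat G(K)$ is a homomorphism $\underline{\Z_p}\to\widehat G$, so it induces a map $g_*$ on cohomology. As $\Exp_G$ is $\Z_p$-linear, we obtain a homomorphism
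\[
H^n_v(X,\underline{\Z_p})\otimes_{\Z_p}\Lie G\longrightarrow H^n_v(X,\widehat G),\qquad\alpha\otimes x\longmapsto\Exp_G(x)_*\,\alpha .
\]
Its composite with $\log$ is the isomorphism onto $H^n_v(X,\ga)$ given by the primitive comparison theorem \cite[Thm.~5.1]{Sch13a}. This is a natural section of $\log$, and it can replace $e$ in the proof above. Paths are what allow us to treat arbitrary admissible families.
\end{remark}

\subsection{The geometric spectral sequence}\label{ss:geometric}
We end with a consequence that is not used above. Let $X\to S$ be a proper smooth morphism of seminormal rigid spaces over a perfectoid extension of $\Q_p$, and let $\Gs\to X$ be admissible and locally $p$-divisible. For an affinoid perfectoid $Y$ over $S$, consider the Leray spectral sequence of $\nu$ on $X_Y=X\times_SY$ with coefficients in a $v$-sheaf $\As$. Its \'etale sheafification in $Y$ is Gerth's geometric Hodge--Tate spectral sequence $\mathbf E(\As)$. We write $\mathbf H^n(\As)$ for the abutment, which is the \'etale sheafification of $Y\mapsto H^n_v(X_Y,\As)$.

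\begin{cor}
If $\mathbf E(\ga)$ degenerates at $E_2$, then so does $\mathbf E(\Gs)$.
\end{cor}

\begin{proof}
The space $X_Y$ is sousperfectoid, so the proof of Proposition \ref{prop:rows} applies to it. As in Corollary \ref{cor:degeneration}, it then suffices to show that $\mathbf H^n(\Gh)\to\mathbf H^n(\ga)$ is surjective. Let $c\in H^n_v(X_Y,\ga)$, and let $\delta c\in H^{n+1}(X_Y,\Fs)$ be its boundary under \eqref{eq:log}. For each geometric point $Z$ of $Y$, Proposition \ref{prop:transport} applied to $X_Z\to Z$ shows that $\delta c$ vanishes on $X_Z$. By \eqref{eq:limit}, it vanishes over an \'etale neighbourhood of $Z$, and $c$ lifts there.
\end{proof}

The hypothesis holds in the two cases considered in \cite{Ger24}. If $S$ is the spectrum of the base field, it reduces to \eqref{eq:additive} by cohomological base change \cite[Cor.~3.10]{Heu24}. If $\ga$ is pulled back from $S$, it follows from the projection formula and the degeneration of Heuer's relative Hodge--Tate spectral sequence for $\Os$ \cite[Thm.~5.7, Cor.~5.12]{Heu24}.

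\end{document}
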